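\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\dif}{{\rm d}}
\newcommand{\del}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\rme}{{\rm e}}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\Bi}{{\rm Bi}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\order}[1]{\mathcal{O}(#1)}

\begin{document}

\title{POMERON LOOPS WITH RUNNING COUPLING:\\
THE SATURATION MOMENTUM AT ALL RAPIDITIES\\
AND THE END OF THE MEAN FIELD REGIME}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical studies of a boost invariant one-dimensional model for high energy QCD indicate that the running of the coupling suppresses the effects of Pomeron loops. We treat this model analytically, keeping all loops and the full kernel. We prove a formula for the saturation momentum, with an error bound uniform in the rapidity $Y$ and in the coefficient $\beta$ of the $\beta$-function, which joins the $Y^{1/6}$ correction of the mean field theory to a $\sqrt{Y}/\ln^2Y$ correction due to loops. For large $\beta$, the analog of large $N_c$, we prove that the mean field approximation has a sharp threshold $Y_*\propto\beta\ln^6\beta/(\ln\ln\beta)^4$, and we find its coefficient. Below $Y_*$ the approximation becomes exact event by event, while above $Y_*$ its largest error tends to one.
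\end{abstract}

\section{Brief introduction and outline}\label{SecIntro}

The approach of QCD amplitudes to the unitarity limit is usually described by the BK (Balitsky, Kovchegov) equation \cite{BK}, whose central prediction is the growth of the saturation momentum $Q_s$ with the rapidity $Y$. With a running coupling, $\ln Q_s^2$ increases like $\sqrt{Y}$, and diffusion gives a negative correction proportional to $Y^{1/6}$ \cite{MT02,MP04}. Three more terms of this expansion were obtained in \cite{Beuf10}.

The BK equation is a mean field approximation and leaves out the loops of Pomerons \cite{MS04,IMM05,IT05}. These act roughly like a second absorptive boundary, placed where the amplitude has dropped to $\order{\alpha^2}$. This picture is due to Brunet and Derrida \cite{BD97} in statistical physics and to Mueller and Shoshi \cite{MS04} in QCD. The latter authors also considered a running coupling, in the diffusion approximation.

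The two effects were combined dynamically in \cite{RCPL}, using the model of \cite{Model}. The simulations showed almost no trace of the loops up to $Y=200$, and this dominance of the running coupling is the final conclusion of the lectures \cite{Tri08}. It was explained by the slow growth of the diffusion radius, which needs a long time to reach the second boundary. On the other hand, Beuf \cite{Beuf07} used the phenomenological method of \cite{BDMM} to predict that the loops take over as $Y\to\infty$. To our knowledge neither statement has been proven, and no controlled result connects them or says where the mean field approximation ends. Here we settle these questions for the model in which they arose. No boundary is imposed by hand and no diffusion approximation is made.

We borrow several ideas from probability theory. Branching processes killed at barriers were used to study fronts with a finite number of particles in \cite{BG10,BBS13}, and the Airy eigenvalue on an interval entered such problems in \cite{Mal15}. The closest rigorous work is that of Legrand and Maillard \cite{LM24}. For a branching Brownian motion with $N$ selected particles and a prescribed, slowly varying diffusion constant, they find a crossover at times of order $\ln^3N$, and they locate the front there up to $o(\ln N)$. In our model the error at the crossover will be $\order{\ln\ln N}$, where $N$ corresponds to $1/\alpha^2$. The threshold that we find comes parametrically earlier, and it cannot be seen with an accuracy $o(\ln N)$.

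The paper has four more parts. In Sec.~\ref{SecModel} we define the model and state the two results. In Sec.~\ref{SecBar} we construct upper and lower solutions between two boundaries. In Sec.~\ref{SecSat} we use them to locate the stochastic front at all rapidities. Finally, in Sec.~\ref{SecLoop} we compare the full and the mean field amplitudes and derive the threshold.

\section{The model and its saturation momentum}\label{SecModel}

A hadron is a finite collection of dipoles, each labeled by $x=\ln (1/r^2\Lambda_{\rm QCD}^2)$ with $r$ its size. The coupling is $\alpha(x)=1/\beta x$ with $\beta\geq2$. We regulate the infrared by restricting to $x\geq1$, whereas in \cite{RCPL} the coupling was frozen. The elementary amplitude, and the amplitude for a dipole $x$ to scatter off a configuration $\{y_i\}$, are
\begin{equation}\label{model}
 \tau(x,y)=\alpha(x)\alpha(y)\,\rme^{-|x-y|},\qquad
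 T_x=1-\prod_i\,[1-\tau(x,y_i)].
\end{equation}
Dipoles neither move nor disappear, and a new one is emitted in $\dif y\,\dif Y$ with probability $T_y\,\dif y\,\dif Y/\alpha(y)$ \cite{Model,RCPL}. We set $t=Y/\beta$ and $N=\beta^2$, so that the emission rate per unit $t$ is $NyT_y$. The mean field amplitude $u(x,t)$ solves the BK equation of the model,
\begin{equation}\label{BK}
 \del_tu=(1-u)\,\cK u,\qquad
 \cK f(x)=\frac1x\int_1^\infty\dif y\,\rme^{-|x-y|}f(y),\qquad u(x,0)=T_x(0).
\end{equation}
We take a dense target, made initially of between $c_0N$ and $C_0N$ dipoles in a fixed interval $[1,x_0]$. Then $T_x(0)\leq C\rme^{-x}$, and $T_x(0)\geq c$ on any bounded interval. Throughout, $c$ and $C$ denote positive constants independent of $\beta$ and $Y$. Since $\beta\propto N_c$ in QCD, $\beta\to\infty$ plays the role of the multicolor limit.

The characteristic function is $\chi(\gamma)=2/(1-\gamma^2)$. From now on $\gamma$ is the solution of $\chi=\gamma\chi'$, called $1-\gamma_s$ in \cite{Tri08}, and
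\begin{equation}
 \gamma=1/\sqrt3,\qquad \chi=3,\qquad v=\chi'=\chi/\gamma=3\sqrt3,\qquad D=\chi''/2=27/2.
\end{equation}
The two competing lengths are the diffusion radius and the distance between the boundaries,
\begin{equation}
 \ell(x)=\left(\frac{Dx}{\chi}\right)^{1/3},\qquad L(x)=\frac1\gamma\,\ln\frac{1}{\alpha^2(x)}.
\end{equation}
Let $E(w)$ be the lowest Dirichlet eigenvalue of $-\del_\zeta^2+\zeta$ on $[0,w]$. It is the smallest root of $\Ai(-E)\Bi(w-E)=\Bi(-E)\Ai(w-E)$. It decreases with $w$, and $|E'|\leq C(1+w^{-3})$. We define
\begin{equation}\label{Phi}
 \Phi(w)=3\int_0^1\dif s\,s^3E(w/s)=
 \begin{cases}
 \frac34|\xi_1|+\exp\big[-\big(\frac43+o(1)\big)w^{3/2}\big], & w\to\infty,\\[4pt]
 \pi^2/(2w^2)+\order{w}, & w\to0,
 \end{cases}
\end{equation}
where $\xi_1\simeq-2.338$ is the rightmost zero of $\Ai$. The first limit follows from the equation for $E$ and $\Ai(s)/\Bi(s)\sim\frac12\exp(-\frac43s^{3/2})$. The second follows from $0\leq E-\pi^2/w^2\leq w$.

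In each event $T_x$ increases with $Y$. We let $Y_s(x)=\beta t_s(x)$ be the rapidity at which it reaches $1/2$, so that $x=\ln (Q_s^2/\Lambda_{\rm QCD}^2)$ at $Y=Y_s(x)$.

\medskip\noindent{\bf Result 1.} {\sl For all $\beta\geq2$ and $x\geq\max(1,\ln\beta)$, with $\ell=\ell(x)$ and $L=L(x)$,}
\begin{equation}\label{main1}
 x=\sqrt{\frac{2vY_s(x)}{\beta}}-\ell\,\Phi\!\left(\frac L\ell\right)+\mathcal{R},\qquad
 \lan|\mathcal{R}|\ran\leq C\left(1+\frac{x}{L^3}\right)\ln L .
\end{equation}

For $\ell\ll L$ the second term is the familiar $Y^{1/6}$ correction $-\frac34|\xi_1|\ell$. For $\ell\sim L$ it is of order $L$, while the error, which includes the fluctuations of the front, is $\order{\ln L}$. At any fixed $\beta$ one eventually has $\ell\gg L$, and then
\begin{equation}\label{late}
 x=\sqrt{\frac{2vY_s}{\beta}}\left[1-\frac{3\pi^2}{4\ln^2Y_s}+\mathcal{O}\!\left(\frac{\ln\ln Y_s}{\ln^3Y_s}\right)\right]
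\end{equation}
in probability. This proves the leading correction predicted in \cite{Beuf07}.

The condition $\ell\sim L$, which expresses the argument of \cite{RCPL,Tri08}, gives $Y\sim\beta L^6$. The mean field approximation actually fails earlier. Let
\begin{equation}\label{Ystar}
 L_0=\frac{\ln\beta^2}{\gamma},\qquad
 x_*=\frac{32\chi}{9\chi''}\,\frac{L_0^3}{\ln^2L_0},\qquad
 Y_*=\frac{\beta x_*^2}{2v}=\frac{512\,\gamma\chi}{81\,\chi''^{\,2}}\;\frac{\beta L_0^6}{\ln^4L_0}.
\end{equation}

\noindent{\bf Result 2.} {\sl Let $\beta\to\infty$ with $\kappa$ fixed.

\noindent {\rm (a)} If $1/16\leq\kappa<1$, then uniformly in $x\geq1$ and $0\leq Y\leq\kappa Y_*$,
\begin{equation}\label{main2}
 0\leq u-\lan T_x\ran\leq L_0^{\,1-\kappa^{-1/4}+o(1)},\qquad
 \lan(T_x-u)^2\ran\leq L_0^{\,1-\kappa^{-1/4}+o(1)}\to0 .
\end{equation}
{\rm (b)} If $\kappa>1$, then $\sup_x(u-\lan T_x\ran)\to1$ uniformly in $Y\geq\kappa Y_*$. At $x=\sqrt\kappa\,x_*$, with $Y_s^{\rm MF}$ the mean field value of $Y_s$, the lag of the front is, in probability,}
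\begin{equation}\label{lag}
 \frac{v}{\beta x}\left[Y_s(x)-Y_s^{\rm MF}(x)\right]=L_0^{\,1-\kappa^{-1/4}+o(1)}\to\infty .
\end{equation}

The proofs use five elementary properties of the model.

({\tt i}) {\sl Local growth.} For $|x-x'|\leq1$ we have $\tau(x',y)\geq\tau(x,y)/2\rme$, and therefore $T_{x'}\geq T_x/2\rme$ by concavity. As long as $T_x<1/2$, the emissions in $[x,x+1]$ then increase $\ln T_x$ at an average rate of at least $c\min(NxT_x,1/x)$. Since $\ln T_x\leq0$, optional stopping gives the following. If $T_x\geq\delta\geq c/Nx^2$, the mean time needed to reach $T_x\geq1/2$ is at most $Cx\ln(1/\delta)$.

({\tt ii}) {\sl Boost invariance} \cite{Model}. For two configurations let $S=\prod_{ij}[1-\tau(x_i,y_j)]$. Evolving either of them changes $S$ at the same average rate $-S\int\dif y\,NyT_yT'_y$, with $T$ and $T'$ their amplitudes. Thus we may compute $\lan(1-T_x)^m\ran$ by evolving a projectile made of $m$ dipoles at $x$, keeping the target in its initial state. We {\sl mark} each projectile dipole $y$ independently, with probability equal to the initial $T_y$. Then $\lan(1-T_x)^m\ran$ is the probability of having no mark. We label the instants of the projectile evolution by the time $r$ which remains until its end.

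({\tt iii}) {\sl Real dipoles and ghosts.} Order the dipoles by age and write
\[
 T_y=\sum_i\tau(y,x_i)\prod_{j<i}[1-\tau(y,x_j)].
\]
Without the products we get the {\sl free cascade}, in which each dipole $x$ emits independently at the rate $\rme^{-|x-y|}\dif y/x$. Starting from one dipole, it contains a mark with probability $u(x,t)$, as in \cite{McK}. The true evolution is a subset of this cascade. The initial dipoles are {\sl real}, and a dipole emitted by the real dipole $i$ is real with probability equal to the above product, taken over real $j$. All others are {\sl ghosts}. A {\sl line} is a sequence of dipoles $y_0,\dots,y_n$, with $y_0$ an initial one and $y_i$ emitted by $y_{i-1}$ at the time $r_i$. Given the free cascade, $y_n$ is a ghost with probability at most
\begin{equation}\label{omega}
 \omega=\sum_{i=1}^n\ \sum_{x_j\ \text{born before}\ y_i}\tau(y_i,x_j).
\end{equation}

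({\tt iv}) {\sl Sums over lines.} The emissions of a free dipole form a Poisson process, and fixing some points of such a process does not change the law of the others (the Mecke formula \cite{LP}). In the average of a sum over lines, each line is therefore weighted by the product of its emission rates, and each $y_i$ starts an independent free cascade at $r_i$. This is the usual spine decomposition \cite{LPP}.

({\tt v}) {\sl Comparison.} All linear equations below involve a bounded operator which is non-negative off the diagonal. The same is true for the difference between an upper and a lower solution of Eq.~\eqref{BK}. An inequality between such solutions, valid initially and outside a moving region, then remains valid inside it. This follows from Gronwall's lemma applied to the supremum of its violation.

\section{Towards the evolution between two boundaries}\label{SecBar}

We measure distances from a moving point $X(t)$, writing $z=x-X$, and we place a second boundary at $z=W(X)$. Either $W=\infty$, or $0\leq W'\leq4/X$. The relevant width is
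\[
 h=\min(X^{1/3},W),
\]
which we assume to be larger than a constant chosen after all the others.

Let $\mu$ and $\psi$ be the lowest Dirichlet eigenvalue and eigenfunction of $-D\del_z^2+\chi z/X$ on $[0,W]$, with $\psi'(0)=1$. Then $X\mu=\chi\,\ell\,E(W/\ell)$ with $\ell=\ell(X)$. We continue $\psi$ beyond the ends and cut it off smoothly within a distance $ch$, so that $\psi\leq0$ outside the interval. We have
\begin{equation}\label{psi}
 \mu\leq Ch^{-2},\qquad |\del_z^j\psi|\leq Ch^{1-j}\rme^{-z_+/h}\ \ (j\leq3),\qquad
 |\del_X\psi|\leq Ch^{-2}\ \ \text{on }[0,W],
\end{equation}
where $z_+=\max(z,0)$ and $\del_X$ includes the variation of $W$. Moreover, for fixed $A$ and $R$, we have $\psi\geq ch$ at the points $z\leq Rh$ lying at a distance at least $h/A$ from both ends. Indeed, for bounded $w=W/\ell$ the variable $z/h$ turns the problem into a compact smooth family of regular Sturm--Liouville problems. For large $w$ the bounds can be read from
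\[
 \psi\propto\ell\left[\Ai(z/\ell-E)-\Bi(z/\ell-E)\,\Ai(w-E)/\Bi(w-E)\right].
\]

We let the frame move according to
\begin{equation}\label{frame}
 X\dot X=\lambda\equiv v-\frac{\mu-\nu}{\gamma},\qquad |\nu|\leq h^{-2},
\end{equation}
where $\nu$ is at our disposal. Put $k(s)=\rme^{-|s|+\gamma s}$, $\varepsilon=z/(X+z)$ and $U=\chi\varepsilon-\mu+\nu$. With the integral in $\cK$ extended to the whole line, the relation $\chi=\gamma v$ leads to the exact identity
\begin{equation}\label{N}
 X\rme^{\gamma z}(\del_t-\cK)\,\rme^{-\gamma z}\Psi(z,X)=\cN\Psi\equiv
 U\Big(\Psi-\frac{\Psi'}{\gamma}\Big)-(1-\varepsilon)\,\cD\Psi+\lambda\,\del_X\Psi .
\end{equation}
Here $\cD\Psi=k*\Psi-\chi\Psi+v\Psi'=D\Psi''+\order{\sup|\Psi'''|}$. On $[0,W]$ the eigenvalue equation gives
\begin{equation}\label{Npsi}
 \cN\psi-\nu\psi=\chi\Big(\varepsilon-\frac zX\Big)\psi-\frac{U\psi'}{\gamma}+\varepsilon D\psi''+\lambda\del_X\psi+\order{h^{-2}}=\order{h^{-2}},
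\end{equation}
where we used Eq.~\eqref{psi} and $\varepsilon\leq z/X\leq z/h^3$.

This error can be absorbed by a bounded function. Take a smooth increasing $\sigma\geq1/2$, with bounded derivatives and $\sigma(\zeta)=2-\rme^{-\zeta}$ for $\zeta\geq0$. Set
\[
 \varphi=\sigma(Az/h)+\sigma(A(W-z)/h),\qquad 1\leq\varphi\leq4 .
\]
On $[0,W]$ we have $1\leq\varphi-\varphi'/\gamma\leq5$ and $\del_X\varphi=\order{1/X}$, so that
\[
 \cN\varphi\geq\chi\varepsilon-\frac{C}{h^2}+(1-\varepsilon)\frac{DA^2}{h^2}\left[\rme^{-Az/h}+\rme^{-A(W-z)/h}\right],
\]
with $C$ independent of $A$. If $z\geq Rh$ with $R>1$, then $X=h^3$ and $\varepsilon\geq R/2h^2$, so the first term wins for large $R$. If $z\leq Rh$ lies within $h/A$ of an end, the last term wins for large $A$. At all remaining points $\psi\geq ch$. Therefore
\begin{equation}\label{Nphi}
 \cN\varphi\geq h^{-2}-Ch^{-3}\psi\qquad\text{on }[0,W].
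\end{equation}

Let us now build the upper solution. With $M$ a large constant, we define
\begin{equation}\label{F}
 \Psi^+=\psi+M\varphi,\qquad
 F=\begin{cases}\Psi^+(0),&z\leq0,\\ \rme^{-\gamma z}\,\Psi^+(z),&0\leq z\leq W,\\ \rme^{-\gamma z}\,\Psi^+(W),&z\geq W.\end{cases}
\end{equation}
Clearly $1\leq\rme^{\gamma z_+}F\leq C[1+\min(z_+,h)]$. We claim that there is a constant $C_1$ such that
\begin{equation}\label{super}
 X\left(\del_tF-\cK[F\one_{z\leq W}]\right)\geq h^{-2}\rme^{-\gamma z}-(C_1h^{-3}-\nu)_+F\qquad\text{for }z>0 .
\end{equation}
For $z\leq W$ this follows from Eqs.~\eqref{Npsi} and \eqref{Nphi}, provided that replacing $\rme^{-\gamma z}\Psi^+$ by $F\one_{z\leq W}$ lowers the convolution. Note that $\Psi^+\geq M$ at both ends, while $|\del_z\Psi^+|\leq C_2$ with $C_2$ independent of $M$. Since the kernel is a pure exponential, the change due to the region on the left is $\rme^{-(1-\gamma)z}$ times
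\[
 \int_{-\infty}^0\dif s\,\rme^{(1-\gamma)s}\left[\Psi^+(0)\rme^{\gamma s}-\Psi^+(s)\right]\leq-\frac{\gamma M}{1-\gamma}+\frac{C_2}{(1-\gamma)^2}<0 .
\]
On the right we drop a positive multiple of $\int_0^\infty\dif s\,\rme^{-(1+\gamma)s}\Psi^+(W+s)$, which is positive for large $M$. The restriction to $x\geq1$ lowers the convolution further. Finally, for $z>W$,
\[
 X\rme^{\gamma z}\del_tF=\left[\chi+\order{h^{-2}}\right]\Psi^+(W),\qquad
 X\rme^{\gamma z}\cK[F\one_{z\leq W}]\leq\frac{\Psi^+(W)}{1-\gamma}+\frac{C_2}{(1-\gamma)^2},
\]
and Eq.~\eqref{super} holds because $1/(1-\gamma)<3=\chi$.

For the lower solution we take
\begin{equation}\label{f}
 \Psi^-=\psi-\tilde M(t)\,\varphi+\rme^{-z/4},\qquad
 f=a(t)\,\rme^{-\gamma z}(\Psi^-)_+\one_{0\leq z\leq W},
\end{equation}
with $M\leq\tilde M\leq M+1$ and $4X|\dif\tilde M/\dif t|\leq h^{-2}$. Since $\Psi^-<0$ at $z=0$ and for $z\geq W$, the function $f$ is continuous. For large $M$ we also have $\int_{-\infty}^0\dif s\,\rme^{(1-\gamma)s}\Psi^-(s)<0$, so the truncation in Eq.~\eqref{f} raises the convolution. By the convexity of $\chi(\gamma)$, $\cD\rme^{-z/4}=d\,\rme^{-z/4}$ with $d>0$. Hence on $[0,W]$, at fixed $\tilde M$ and enlarging $C_1$ if necessary,
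\[
 \cN\Psi^-\leq(\nu+C_1h^{-3})\,\psi-h^{-2}-d\,\rme^{-z/4}.
\]
The second term absorbs the variation of $\tilde M$. In the same units the nonlinear term $f\cK f$ is at most $Ca(1+z)^2\rme^{-\gamma z}$, and the third term absorbs it if $a$ is below a small constant $a_0$. As $\Psi^-\leq\psi$, we arrive at
\begin{equation}\label{sub}
 \del_tf\leq(1-f)\,\cK f\qquad\text{if}\quad a\leq a_0,\quad 0\leq X\dot a/a\leq-\nu-C_1h^{-3}.
\end{equation}
We shall denote by $G(X)$ the subset of $[0,W]$ on which $\Psi^->0$ for $\tilde M=M+1$. On this set $\Psi^-\geq1$ for $\tilde M=M$. By Eq.~\eqref{psi}, $G$ lies in $[0,Ch\ln h]$ and contains a fixed point $z_1\geq1$.

It remains to find when a frame arrives at a given $x$, starting from a bounded position. From Eq.~\eqref{frame},
\[
 v\,\frac{\dif t}{\dif X}=X+\ell E(W/\ell)+\order{X|\nu|+Xh^{-4}}.
\]
Suppose that $W=L(X)+\order{\ln L}$ and $\nu=\order{h^{-3}\ln L}$. Replacing $W$ by $L(x)$ changes the r.h.s.~by at most $C(1+X/L^3)[\ln L+\ln(x/X)]$, and $X/L^3(X)$ increases for large $X$. With $X=xs^3$, the arrival time becomes $\bar t(x)+\order{\cE(x)}$, where
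\begin{equation}\label{clock}
 \bar t(x)=\frac xv\left[\frac x2+\ell\,\Phi(L/\ell)\right],\qquad
 \cE(x)=x\left(1+\frac{x}{L^3}\right)\ln L .
\end{equation}
For $W=\infty$ and $\nu=\order{1/X}$ it is $t_\infty(x)+\order{x}$, where $t_\infty$ is $\bar t$ with $\Phi(\infty)$ in the place of $\Phi(L/\ell)$.

\section{The saturation momentum at all rapidities}\label{SecSat}

We now prove Result 1 by showing that
\begin{equation}\label{ts}
 \lan|t_s(x)-\bar t(x)|\ran\leq C\cE(x).
\end{equation}
Eq.~\eqref{main1} then follows on taking the square root of $2vt_s$, because $(\ell\Phi)^2/x\leq C(1+x/L^4)$. For bounded $x$, Eq.~\eqref{ts} is a consequence of property ({\tt i}), so we take $x$ large. We divide the evolution into steps in which the front advances by about $h^3$.

Let us first show that the front is not too fast. We choose $W=L+(5/\gamma)\ln L$ and $\nu=C_1h^{-3}$, and we introduce $Z=\int\dif x\,\rme^{\gamma x}T_x$. By ({\tt i}), $\rme^{\gamma x}T_x\leq C_3Z$ for all $x$. An emission at $y$ adds at most $C\rme^{\gamma y}/Ny^2$ to $Z$.

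Step $k$ starts with the frame at a point $X_k$ such that $C_3Z\leq\rme^{\gamma X_k}$, which implies $T\leq F$. The first such point is a large constant. The step ends when the frame has advanced by $h^3(X_k)$, or earlier if a dipole is emitted at $z>W$. Let $\bar T$ be the average of $T$ times the indicator that no such emission has occurred. It obeys $\del_t\bar T\leq\cK[\bar T\one_{z\leq W}]$ and $\bar T\leq1$, so Eq.~\eqref{super} gives $\bar T\leq F$. The probability that the step ends with an emission at $z>W+s$ is then at most
\begin{equation}\label{escape}
 \int\dif t\int_{z>W+s}\dif y\,NyF\leq Ch^3L^{-5}(W+s)\,\rme^{-\gamma s}\leq\frac CL\,(1+s)\,\rme^{-\gamma s},
\end{equation}
where we used $\dif t=X\dif X/\lambda$ and $NX^2\rme^{-\gamma W}=L^{-5}$. In particular, each step is completed with probability at least $1/2$, whatever happened before.

The emissions at $z\leq W$ add to the supremum of $Z\rme^{-\gamma X}$ over the step an amount whose average is at most
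\[
 C\int\dif t\int_{z\leq W}\frac{\dif y}{y}\,\rme^{\gamma z}F\leq Ch^4W\leq CL^5 .
\]
A final emission at $z=W+s$ adds at most $CL^5\rme^{\gamma s}$. Let $\eta_k\geq0$ be the smallest number such that $C_3Z\leq\rme^{\gamma(X+\eta_k)}$ throughout the step. Markov's inequality and Eq.~\eqref{escape} give $\lan\eta_k^2\ran\leq C\ln^2L$, conditionally on the past. We start the next step after pushing the frame forward by $\eta_k$. This saves the frame a time of at most $C(X_k+\eta_k)\eta_k$.

We cannot have $T_x\geq1/2$ until $X+\eta_k\geq x-2$. Thus $t_s(x)$ is at least the arrival time at $x-2$ of a frame which is never pushed, minus the time saved in the steps with $X_k\leq x$. The completed steps cover disjoint intervals of length $h^3$, and including the others costs at most a factor of 2 on average. We obtain
\begin{equation}\label{notfast}
 \lan(\bar t-t_s)_+\ran\leq C\cE+C\int^{2x}\frac{\dif X}{h^3}\,(X\ln L+\ln^2L)\leq C\cE ,
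\end{equation}
where in the last term we used $L(x)\leq Cx$, which follows from $x\geq\ln\beta$.

Next we show that the front is not too slow. We choose $W=L-(p/\gamma)\ln L$, with $p$ to be fixed, and $\nu=-C_4h^{-3}\ln h$. Going backwards from $x$, we define points by $X_{k-1}=X_k-h^3(X_k)/2$, until we fall between a large constant and its double. We say that the target has {\sl reached} $X_k$ if
\begin{equation}\label{reach}
 T_{X_k+z}\geq h^{-2}\rme^{-\gamma z}\qquad\text{for all }z\in G(X_k).
\end{equation}
Once true, this remains true. Let $\Delta_k\leq CX_kh^3$ be the time which the frame needs to go from $X_{k-1}$ to $X_k$. We claim that a target which has reached $X_{k-1}$ reaches $X_k$ within the time $\Delta_k$, except with probability at most $h^{-3}$.

During this time we let $\tilde M$ decrease from $M+1$ to $M$, and $a$ increase from $h^{-4}$ to $a_0$. Eq.~\eqref{sub} allows this if $C_4$ is large. Then $f\leq T$ at the beginning, and $f\geq a_0\rme^{-\gamma z}$ on $G(X_k)$ at the end. Fix $z\in G(X_k)$ and let $y_0=X_k+z$ and $m=\lfloor h^2\rme^{\gamma z}/20\rfloor$. At the end of the step,
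\begin{equation}\label{moment}
 {\rm Prob}\,(T_{y_0}<1/m)\leq4\,\lan(1-T_{y_0})^m\ran .
\end{equation}
We evaluate the r.h.s.~by evolving the projectile, as in ({\tt ii}). We can only increase it if we delete the projectile dipoles whenever they are outside the moving strip $0\leq z\leq W$, since the emission rate grows with the configuration. The same is true if we mark the remaining ones with the initial $f$ instead of $T$. We apply ({\tt iii}) to this restricted evolution. If there is no real marked dipole, then either its free cascade has no mark, or some marked dipole is a ghost.

The probability that one initial dipole produces a mark solves Eq.~\eqref{BK} in the strip and vanishes outside, so it is at least $f$. The first alternative therefore has probability at most $\rme^{-mf}\leq\rme^{-ch^2}$.

For the second one, Eq.~\eqref{super} shows that a solution of the linear equation in the strip which starts below $F$ stays below $h^CF$ during the step. Here and below the exponents $C$ do not depend on $p$. Since $mF(y_0)\leq Ch^3$, the mean number of lines ending in a mark is at most $h^C$. The mean number of all lines with $n>h^4$ is at most $m\sum_{n>h^4}(Ch^3)^n/n!\leq\rme^{-h^4}$. For $y_i$ and $y$ in the strip,
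\[
 \tau(y_i,y)\leq\frac{\rme^{-\gamma(y-y_i)}}{NX^2}\leq\frac{\rme^{\gamma W}}{NX^2}\,F(y)=L^{-p}F(y).
\]
A cascade started by $y_j$ at $r_j$ thus contributes on average at most $h^CL^{-p}F(y_j,r_j)$ to each term of Eq.~\eqref{omega}. By ({\tt iv}), and counting the other $m-1$ initial dipoles, the average of $\omega$ for a given line with $n\leq h^4$ is at most
\[
 n\,h^CL^{-p}\,[mF(y_0)+Cn]\leq h^{C}L^{-p}.
\]
Altogether, the probability in Eq.~\eqref{moment} is at most $C\rme^{-ch^2}+h^CL^{-p}$. We use this bound at one point of $G(X_k)$ in each unit cell which meets this set, and there are at most $Ch\ln h$ such cells. If $T\geq1/m$ at all these points, property ({\tt i}) gives Eq.~\eqref{reach}. Since $h\leq L$, the claim follows for large $p$.

If a step fails, the target has still reached $X_{k-1}$ and the same estimate applies again. The mean time lost in repetitions is at most $2h^{-3}\Delta_k\leq CX_k$. By ({\tt i}), the first point is reached in a bounded mean time. Once the last point $x$ is reached we have $T_x\geq ch^{-2}$, and a further mean time $Cx\ln h$ brings $T_x$ to $1/2$. Hence
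\begin{equation}
 \lan(t_s-\bar t)_+\ran\leq C\cE+C\sum_kX_k+Cx\ln h\leq C\cE .
\end{equation}
Together with Eq.~\eqref{notfast}, this proves Result 1.

\section{Mean field versus Pomeron loop evolution}\label{SecLoop}

From now on $F$ and $f$ are those with $W=\infty$, so that $h^3=X$. Let $X^\pm(t)$ be the frames with $\nu=\pm C_1/X$. With $X^+(0)$ large and $a$ a small constant, Eqs.~\eqref{super} and \eqref{sub} confine $u$ between $f$ in the frame $X^-$ and $F$ in the frame $X^+$. Both frames arrive at $x$ at the time $t_\infty(x)+\order{x}$, so $X^+-X^-$ is bounded. As $u$ increases with $t$, we have $u\geq c$ on $[1,X^-+z_1]$. Integrating Eq.~\eqref{BK}, we deduce that
\begin{equation}\label{behind}
 x\,\cK u\geq c,\qquad 1-u\leq C\rme^{-c(X^--x)}\qquad\text{for }x\leq X^-(t).
\end{equation}
In particular $Y_s^{\rm MF}(x)/\beta=t_\infty(x)+\order{x}$.

Part (b) of Result 2 now follows quickly. By Eq.~\eqref{ts}, the l.h.s.~of Eq.~\eqref{lag} equals $\ell\,[\Phi(w)-\Phi(\infty)]$, with $w=L/\ell$, up to a mean error $C(1+w^{-3})\ln L$. At $x=\sqrt\kappa\,x_*$ we have
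\begin{equation}\label{wstar}
 \ell=L_0^{1+o(1)},\qquad \tfrac43\,w^{3/2}=\big[\kappa^{-1/4}+o(1)\big]\ln L_0 ,
\end{equation}
and Eq.~\eqref{Phi} gives Eq.~\eqref{lag}. The lag also dominates the error at all larger $x$: it increases with $x$ while $w\geq1$, where $L\sim L_0$, and it exceeds $cL/w^3$ when $w\leq1$. For $Y\geq\kappa Y_*$ take $x=X^-(t)-\ln L_0$, and apply this with a slightly smaller $\kappa>1$. Then $u(x,t)\to1$, whereas $[t_s(x)-t]/x\to\infty$ in probability. By ({\tt i}), this forces $T_x(t)\to0$ in probability.

Part (a) requires a different argument, since an error $\order{\ln L}$ in the position of the front is now too large. We write $L$ for $L_0$ and put $t_f=\kappa Y_*/\beta$. Consider the free cascade of a single dipole $x$, and mark each dipole at its birth. By ({\tt ii}) and ({\tt iii}), $u$ is the probability of having a marked dipole, and $\lan T_x\ran$ is that of having a real one. Therefore, for $t\leq t_f$,
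\begin{equation}\label{first}
 0\leq u-\lan T_x\ran\leq P\equiv{\rm Prob}\,(\text{the first marked dipole appears by $t_f$ and is a ghost}).
\end{equation}
The advantage of following the {\sl first} mark is that all side branches of its line must be free of marks, which keeps them out of the saturation region. The time $t>0$ of this mark has the density $g=\del_tu$, which solves
\begin{equation}\label{lin}
 \del_tg=\cA g\equiv(1-u)\,\cK g-(\cK u)\,g .
\end{equation}
By ({\tt iv}), $g(x,t)$ is a sum over lines with $y_0=x$ and $t=r_0>r_1>\dots>r_n=0$, each with the weight
\begin{equation}\label{weight}
 u(y_n,0)\prod_{i=0}^{n-1}\,[1-u(y_i,r_i)]\,\frac{\rme^{-|y_i-y_{i+1}|}}{y_i}.
\end{equation}
Given the line, the cascades started by $y_0,\dots,y_{n-1}$ are independent and conditioned to have no mark.

We shall work in the frame $X=X^--B$, with $B$ a large constant. It obeys Eq.~\eqref{frame} with $\nu=\order{1/X}$ after a large constant time $t_1$, and for $t\leq t_1$ we set $X=X(t_1)$. For $t\geq t_1$ and a large constant $p$, Eq.~\eqref{super} gives
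\begin{equation}\label{XpF}
 X(\del_t-\cA)\,X^pF\geq X^ph^{-2}\rme^{-\gamma z}\,\one_{z>0}.
\end{equation}
This holds also for $z\leq0$. There $F$ is constant, and Eq.~\eqref{behind} gives $x\cA F\leq(C\rme^{-cB}-c)F\leq0$.

Fix $\theta\in(0,1)$ and let $b=\theta L$. Constants may now depend on $\theta$. We call a line {\sl far} if $y_i-X(r_i)>b$ for some $i$, and {\sl near} otherwise.

The near lines rarely end in a ghost. For them $\tau(y_i,\cdot)\leq N^{\theta-1}F(\cdot,r_i)$. Consider the cascade of a dipole $y$ born at $r\geq r_i$. Let $\delta u(y,r)$ be the average of its contribution to the $i$-th term of Eq.~\eqref{omega}, times the indicator that it has no mark. This is the linear response of $u$ to the change $(1-u)\tau(y_i,\cdot)$ at the time $r_i$, so it solves Eq.~\eqref{lin}. By Eq.~\eqref{XpF}, $\delta u\leq L^CN^{\theta-1}$, the times before $t_1$ costing only a constant factor. The conditional average is $\delta u/(1-u)$. Its time derivative is $\cK\,\delta u$, so it obeys a bound of the same form because $t_f\leq L^6$. The mean number of lines with $n>L^7$ is at most $\sum_{n>L^7}(2t_f)^n/n!$, which is negligible. Since the total weight of the lines is at most one, the near ones contribute at most $L^CN^{\theta-1}$ to $P$. This is smaller than any inverse power of $L$.

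The far lines are themselves rare. Let $q(x,t)\leq g(x,t)$ be their total weight. From Eq.~\eqref{weight}, $q=g$ for $z>b$, while for $z\leq b$ we have $\del_t[q/(1-u)]=\cK q$, that is $\del_tq=\cA q$. For $t\leq t_1$ we have $u,g\leq C\rme^{-0.9x}$, and comparison with $\rme^{\chi t-\gamma x}$ gives
\begin{equation}\label{early}
 q\leq C\rme^{-cL}\rme^{-\gamma x}\qquad(t\leq t_1).
\end{equation}

For later times we need an upper solution which grows almost like $\Bi$. Let $\Omega(\zeta)$ be smooth and non-decreasing, equal to zero for $\zeta\leq0$ and to $\exp(\frac23\theta\zeta^{3/2})$ for $\zeta\geq1$. We put
\[
 \hat\ell=\ell(X+L^2),\qquad \hat\Omega=\Omega\big(\min(z,2b)/\hat\ell\,\big),\qquad H(X)=\Omega(b/\hat\ell\,).
\]
For $\hat\ell\leq z\leq2b$ the logarithmic derivative of $\hat\Omega$ is $\order{L^{-1/2}}$. Hence, for $\hat\ell\leq z\leq b$, Taylor's formula gives
\[
 \cD\hat\Omega\leq\left\{[\theta^2+o(1)]\frac{\chi z}{X+L^2}+\frac{C}{h^2}\right\}\hat\Omega,\qquad
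 |\del_X\hat\Omega|\leq\frac{o(1)\,z}{X+L^2}\,\hat\Omega ,
\]
the region beyond $2b$ having an exponentially small weight in the convolution. As $z/(X+L^2)\leq\varepsilon$, we find $\cN\hat\Omega\geq[\frac12(1-\theta^2)\chi\varepsilon-Ch^{-2}]\hat\Omega$, which is positive once $z$ exceeds a constant times $h$. At the remaining points $z/\hat\ell$ is bounded, and so $\del_z^j\hat\Omega=\order{\hat\ell^{-j}}$ and $\del_X\hat\Omega=\order{1/X}$. Thus $\cN\hat\Omega\geq-Ch^{-2}$ on all of $[0,b]$, and the margin in Eq.~\eqref{XpF} can absorb this. With $X_f=X(t_f)$, a large constant $C_5$ and any $\eta>0$, the function
\begin{equation}\label{Q}
 Q=\frac{\eta}{X_f}\left(\frac{X}{X_f}\right)^{p}\left[C_5F+\rme^{-\gamma z}\hat\Omega\right]
\end{equation}
therefore satisfies $\del_tQ\geq\cA Q$ for $0<z\leq b$. It does so for $z\leq0$ by the same argument as for $F$, since $\rme^{-\gamma z}\hat\Omega$ is bounded.

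We now choose $\eta$ so that $Q\geq g$ for $z>b$. The function $\Psi^+\geq1$ has bounded derivatives in $z$ and $X$, and $X^+-X$ is bounded. Hence $u\leq CF$, and $g\leq\cK u\leq CF/X$ for $z>0$. The decay of the Airy function, with $\ell\leq\hat\ell\leq L$, then gives
\[
 g\leq\frac CX\,\rme^{-\gamma z}\left[1+\frac{L}{H(X)}\right]\qquad(z>b).
\]
Let $H_f=H(X_f)$. As in Eq.~\eqref{wstar}, $\ln H_f=[\frac12\theta^{5/2}\kappa^{-1/4}+o(1)]\ln L$, and
\[
 \ln H(X)=\left(\frac{X_f+L^2}{X+L^2}\right)^{1/2}\ln H_f .
\]
It follows that $H(X)\geq c\,(X_f/X)^{p+1}H_f$. For $X\geq L^2$ we use $\sqrt s-1\geq\frac12\ln s$ and $H_f\to\infty$, and for $X\leq L^2$ we use $\ln H\geq cL^{1/2}$. So it suffices to take
\begin{equation}\label{eta}
 \eta=\frac{C}{H_f}\left(1+\frac{L}{H_f}\right)=L^{\,1-\theta^{5/2}\kappa^{-1/4}+o(1)},
\end{equation}
where the last equality uses $\kappa\geq1/16$. By Eq.~\eqref{early} we also have $q\leq Q$ at $t_1$, and comparison gives $q\leq Q$ up to $t_f$.

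We finally integrate $q$ over $t$ at fixed $x$. The times $t\leq t_1$ are negligible. Those with $z<-\ln^2L$ contribute at most $C\exp(-c\ln^2L)$, by $q\leq\del_tu$ and Eq.~\eqref{behind}. For the others we use $Q\leq C\eta X_f^{-1}\rme^{-\gamma z_+/2}$ and $\dif t\leq CX_f\dif X$. Adding the near lines, we get $P\leq C\eta\ln^2L$. Since $\theta$ can be arbitrarily close to 1, this is the first bound in Eq.~\eqref{main2}.

For the second bound we start the cascade with two dipoles at $x$. This at most doubles the weights \eqref{weight}, and it adds one more conditioned cascade identical in law to that of $y_0$. Hence $\lan(1-T_x)^2\ran\leq(1-u)^2+C\eta\ln^2L$. Together with $\lan1-T_x\ran\geq1-u$, this gives $\lan(T_x-u)^2\ran\leq C\eta\ln^2L$, and the proof of Result 2 is complete.

Eq.~\eqref{eta} also shows why the threshold comes before $\ell\sim L$. Measured in units of $\int\alpha\,\dif Y$, the evolution lasts for a time of order $\ell^3$, while diffusion across the front takes a time of order $\ell^2$. An evolution path thus has about $\ell$ chances to visit the second boundary, each with probability $\Ai^2(L/\ell)\approx\exp[-\frac43(L/\ell)^{3/2}]$. The loops start to matter when the product of these two numbers reaches one, and at that moment the diffusion radius is still smaller than $L$ by a factor of order $\ln^{2/3}L$.

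Let us end with the scope of these statements. They are proven for the one-dimensional model. Eqs.~\eqref{main1} and \eqref{Ystar} involve the kernel only through $\gamma$, $\chi$ and $\chi''$, so it is natural to expect them in QCD with the BFKL values, but we have not shown this. Furthermore, Result 2 is asymptotic in $\ln\beta$, and $Y_*$ should not be read as a numerical estimate for three colors. Within the model at large $\beta$, the dominance of the running coupling over the Pomeron loops holds in every typical event up to $Y_*$, and it ends there.

\end{document}
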